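\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Tet}{T_{\mathrm{\acute{e}t}}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\Rep}{\mathbf{Rep}_{\Z_p}(\G)}
\newcommand{\Vect}{\mathbf{Vect}^{\varphi}(\X_{\Delta})}
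\newcommand{\Loc}{\mathbf{Loc}_{\Z_p}(X)}
\newcommand{\Locgr}{\mathbf{Loc}^{\Delta\text{-}\mathrm{gr}}_{\Z_p}(X)}
\newcommand{\Loccrys}{\mathbf{Loc}^{\mathrm{crys}}_{\Z_p}(X)}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\title{A short proof of the Tannakian equivalence for prismatic $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a reductive group over $\Z_p$. Imai, Kato and Youcis proved that \'etale realization identifies $\G$-objects in prismatic $F$-crystals on a smooth formal scheme with $\G$-objects in local systems of prismatically good reduction, and that good reduction can be tested on one faithful representation. We deduce both statements from two older results: the full faithfulness of \'etale realization and the geometric reductivity of $\G$. The deduction is multilinear algebra. It uses no torsors, no crystalline period rings, and no extension across a locus of codimension two.
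\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Prismatic $F$-crystals serve as integral models of $p$-adic local systems. Let $\X$ be a smooth formal scheme over the ring of integers of a complete discretely valued field $K$ of mixed characteristic $(0,p)$ with perfect residue field, and let $X$ be its generic fiber. Bhatt and Scholze \cite{BS} constructed an \'etale realization functor
\[
\Tet\colon \Vect\to\Loc .
\]
By work of Guo--Reinecke \cite{GR} and Du--Liu--Moon--Shimizu \cite{DLMS}, it is fully faithful and takes crystalline values. Its essential image $\Locgr$ is the category of local systems of \emph{prismatically good reduction}.

For Shimura varieties one needs to model local systems with $\G$-structure, that is, exact $\otimes$-functors out of $\Rep$. The obstacle is that the quasi-inverse of $\Tet$ on $\Locgr$ is not exact, even when $X$ is a point (see \cite[\S2.4]{IKY}). Imai, Kato and Youcis overcame this for reductive groups. The purpose of this article is to give a short proof of their main theorem \cite[Theorem 1]{IKY} and of its refinement \cite[Theorem 2]{IKY}.

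\begin{thmi}[{see Theorem \ref{thm:main}}]\label{thmi:main}
For every reductive group $\Z_p$-scheme $\G$, composition with $\Tet$ is an equivalence
\[
\G\text{-}\Vect\isomto \G\text{-}\Locgr\subseteq \G\text{-}\Loccrys .
\]
\end{thmi}

\begin{thmi}[{see Theorem \ref{thm:faithful}}]\label{thmi:faithful}
Let $\Lambda_0$ be a faithful representation of a reductive group $\Z_p$-scheme $\G$. A $\G$-object $\nu$ in $\Loc$ takes all its values in $\Locgr$ if and only if $\nu(\Lambda_0)$ lies in $\Locgr$.
\end{thmi}

We now describe the argument and compare it with earlier ones.

\head{Exactness via geometric reductivity}
A fully faithful functor need not detect surjections, but it detects split surjections. A surjection $q$ of representations of $\G$ over $\Z_p$ need not split. However, if its target has rank $r$, then the theorem of Haboush and Seshadri shows that
\[
\Sym^n(\wedge^r q)\ \text{ splits for some } n\geqslant 1 .
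\]
This splitting passes to local systems, and from there to prismatic $F$-crystals. It forces the map of crystals attached to $q$ to have nowhere vanishing $r$-th exterior power, and so to be surjective. Theorem \ref{thmi:main} follows at once. The same splitting gives Theorem \ref{thmi:faithful}, because a quotient of a vector bundle can be recovered from a power of its determinant, as in the Pl\"ucker embedding.

\head{Relation to earlier work}
The proof in \cite{IKY} has three stages.
\begin{enumerate}
\item The inverse of the Guo--Reinecke equivalence, which takes values in \emph{analytic} prismatic $F$-crystals, is shown to be exact. This requires going back into its construction, and uses the gluing theorems of Kedlaya and Beauville--Laszlo, the exactness of $D_{\mathrm{crys}}$, and descent of exactness along adically flat covers \cite[\S\S1.2, 2.3]{IKY}. A variant relies instead on \cite{DLMS} and on \cite[Proposition 1.3.4]{Kisin}; see \cite[\S2.5]{IKY}.
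\item The $\G$-objects on both sides are translated into torsors, and into bundles with tensors \cite[\S\S1.3, 2.1]{IKY}.
\item The resulting torsor is extended across a codimension two subset of a Breuil--Kisin prism by the method of Colliot-Th\'el\`ene--Sansuc \cite{CTS}, using that $\GL_n/\G$ is affine \cite[\S\S2.4, A.6]{IKY}.
\end{enumerate}
None of these stages occurs here, and no result of \cite{IKY} is used. Our two inputs, Theorems \ref{thm:ff} and \ref{thm:seshadri}, both underlie that proof as well. The first involves no group and is part of the result by which $\Tet^{-1}$ is defined. The second is the source of the affineness of $\GL_n/\G$ (see \cite[\S9.7]{Alper}).

The device of proving exactness by taking a top exterior power and then applying Haboush's theorem is not new. Ansch\"utz uses it over a field, for the Harder--Narasimhan filtration on the projective line \cite[Lemma 3.2]{Anschutz}, following Dat--Orlik--Rapoport \cite[Theorem 5.3.1]{DOR}. What we add is that its integral form, combined with full faithfulness, replaces the three stages above, together with the construction of quotients in Proposition \ref{prop:quotient}.

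\head{A remark on other groups}
The proofs also apply to disconnected reductive groups (see Remark \ref{rem:disconnected}). We claim nothing for parahoric groups, which Bhatt--Gee--Kisin treat when $\X=\Spf(\mc{O}_K)$ \cite[Theorem 4.9.9]{BGK}. Nor do we reprove the separate results of \cite{IKY} on analytic prismatic $F$-crystals and shtukas for smooth groups.

\head{Notation and conventions}
\begin{itemize}
\item Reductive group schemes have connected fibers, and need not be split.
\item $\Rep$ is the category of representations of $\G$ on finite free $\Z_p$-modules. A representation $\Lambda_0$ is \emph{faithful} if $\G\to\GL(\Lambda_0)$ is a closed immersion.
\item A \emph{$\otimes$-functor} is a $\Z_p$-linear symmetric monoidal functor. For an exact $\otimes$-category $\mc{C}$, we write $\G\text{-}\mc{C}$ for the groupoid of exact $\otimes$-functors $\Rep\to\mc{C}$, called \emph{$\G$-objects}.
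\item $\Sym^n M$ and $\wedge^r M$ denote the usual quotients of $M^{\otimes n}$ and $M^{\otimes r}$.
\end{itemize}

\section{Prismatic \texorpdfstring{$F$}{F}-crystals and their \'etale realization}

This section recalls the objects involved and records the formal properties of $\Tet$ that we need.

\begin{nota}\label{nota}
Throughout the article:
\begin{itemize}
\item $K$ is a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field,
\item $\X$ is a smooth $p$-adic formal $\mc{O}_K$-scheme, with absolute prismatic site $\X_\Delta$,
\item $X$ is the generic fiber of $\X$, and $\Loc$ is the category of locally free $\Z_p$-local systems of finite rank on $X$,
\item $\G$ is a reductive group $\Z_p$-scheme.
\end{itemize}
\end{nota}

\subsection{Strict morphisms}

A \emph{prismatic $F$-crystal} $\mc{E}$ assigns to each prism $(A,I)$ in $\X_\Delta$ a finite projective $A$-module $\mc{E}(A)$ and an isomorphism $(\phi_A^*\mc{E}(A))[1/I]\simeq\mc{E}(A)[1/I]$, compatibly with base change in $(A,I)$ (see \cite[Proposition 2.7 and Definition 4.1]{BS}). These form the category $\Vect$. Tensor operations and exactness are defined prism by prism.\footnote{This agrees with exactness as sheaves. If $\mc{E}\to\mc{F}$ is a surjection of sheaves, the cokernel of $\mc{E}(A)\to\mc{F}(A)$ is finitely generated and vanishes on a cover. It therefore vanishes modulo $(p,I)$, and is zero by Nakayama's lemma.} A \emph{fiber} of $\mc{E}$ is a vector space $\mc{E}_\kappa=\mc{E}(A)\otimes_A\kappa$, where $(A,I)$ is in $\X_\Delta$ and $\kappa$ is the residue field of a prime of $A$. We say that $\mc{E}$ has \emph{rank $r$} if all its fibers have dimension $r$.

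Call a morphism in $\Rep$, $\Loc$ or $\Vect$ \emph{strict} if it has projective cokernel on the underlying module, on each stalk, or on each prism, respectively. The kernel, image and cokernel of such a map of modules are finite projective and commute with every base change. So the kernel, image and cokernel of a strict morphism are objects of the same category. In particular, for crystals they inherit the Frobenius isomorphism. Surjections and idempotents are strict.

\begin{lem}\label{lem:strict}
An exact $\otimes$-functor between two of these three categories preserves strict morphisms and their kernels, images and cokernels. It commutes with the functors $\Sym^n$ and $\wedge^r$, compatibly with the projections from tensor powers.
\end{lem}

\begin{proof}
For the first claim, apply the functor to the two short exact sequences determined by a strict morphism. For the second, $\Sym^nM$ is the cokernel of the first of the maps
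\[
(1-\sigma)_\sigma\colon \bigoplus_{\sigma\in S_n}M^{\otimes n}\to M^{\otimes n},
\qquad
\sum_{\sigma\in S_r}\mathrm{sgn}(\sigma)\,\sigma\colon M^{\otimes r}\to M^{\otimes r},
\]
and $\wedge^rM$ is the image of the second. Both maps are strict. These facts are checked on a local basis of $M$, and hold over any ring.
\end{proof}

\subsection{The \'etale realization functor}

Let $\Tet\colon\Vect\to\Loc$ be the $\otimes$-functor of \cite[Construction 4.8]{BS}. It inverts $I$, completes $p$-adically, and takes Frobenius invariants. We use the following description of its stalks, which is part of the construction (see \cite[Example 3.5 and Corollary 3.8]{BS}). A geometric point $x\colon\Spa(C,\mc{O}_C)\to X$ makes $\Ainf=W(\mc{O}_C^\flat)$ an object of $\X_\Delta$, and
\[
\Tet(\mc{E})_x=\bigl(\mc{E}(\Ainf)\otimes_{\Ainf}W(C^\flat)\bigr)^{\varphi=1}.
\]
As $C^\flat$ is algebraically closed, a finite free \'etale $\varphi$-module over $W(C^\flat)$ has a basis of fixed vectors. Hence, naturally in $\mc{E}$,
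\begin{equation}\label{eq:stalk}
\Tet(\mc{E})_x\otimes_{\Z_p}W(C^\flat)\simeq \mc{E}(\Ainf)\otimes_{\Ainf}W(C^\flat).
\end{equation}

\begin{thm}[{\cite[Theorem A and Proposition 3.7]{GR}, cf.\ \cite{DLMS}}]\label{thm:ff}
The functor $\Tet\colon\Vect\to\Loc$ is fully faithful, and its values are crystalline.
\end{thm}

In particular, $\Tet$ detects zero morphisms, isomorphisms, and the existence of a section.

\begin{lem}\label{lem:exact}
The functor $\Tet$ is exact. An object $\mc{E}$ of $\Vect$ has rank $r$ if and only if $\Tet(\mc{E})$ has rank $r$.
\end{lem}

\begin{proof}
Exactness and rank of local systems can be checked at one point $x$ of each connected component of $X$. The right side of \eqref{eq:stalk} is exact in $\mc{E}$, since short exact sequences of projective modules split, and $W(C^\flat)$ is faithfully flat over $\Z_p$. So $\Tet$ is exact and preserves rank.

Conversely, suppose that $\Tet(\mc{E})$ has rank $r$. By Lemma \ref{lem:strict}, $\Tet$ sends $\wedge^{r+1}\mc{E}$ to zero, and sends the evaluation map $(\wedge^r\mc{E})^\vee\otimes\wedge^r\mc{E}\to\mc{O}_\Delta$ to an isomorphism. By Theorem \ref{thm:ff}, $\wedge^{r+1}\mc{E}$ is zero and $\wedge^r\mc{E}$ is invertible. Thus $\mc{E}$ has rank $r$.
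\end{proof}

\section{\texorpdfstring{$\G$}{G}-objects of prismatically good reduction}

We now prove Theorems \ref{thmi:main} and \ref{thmi:faithful}, keeping Notation \ref{nota}. The facts about representations that we use are in Appendix \ref{s:appendix}.

\subsection{The Tannakian equivalence}

\begin{defn}
A local system has \emph{prismatically good reduction} if it is isomorphic to $\Tet(\mc{E})$ for some $\mc{E}$ in $\Vect$. These local systems form the full subcategory $\Locgr$ of $\Loccrys$. A sequence in it is exact if it is exact in $\Loc$.
\end{defn}

This is the category of \cite[\S2.4]{IKY}, since the Guo--Reinecke equivalence used there restricts to $\Tet$ on $\Vect$.

\begin{thm}\label{thm:main}
The functor
\[
\G\text{-}\Vect\to\G\text{-}\Locgr,\qquad \omega\mapsto\Tet\circ\omega,
\]
is an equivalence.
\end{thm}

\begin{proof}
By Theorem \ref{thm:ff} and Lemma \ref{lem:exact}, $\Tet\colon\Vect\to\Locgr$ is an exact $\otimes$-functor and an equivalence. So the displayed functor is well defined and fully faithful. It remains to show that for $\nu$ in $\G\text{-}\Locgr$ the $\otimes$-functor $\omega=\Tet^{-1}\circ\nu$ is exact. Let
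\[
0\to\Lambda'\to\Lambda\xrightarrow{\ q\ }\Lambda''\to0
\]
be exact in $\Rep$. We may assume that $\Lambda''$ has rank $r\geqslant1$. Put $g=\omega(q)$.

By Corollary \ref{cor:split}, there is $n\geqslant1$ such that $P(q)$ has a section, where $P=\Sym^n\circ\wedge^r$. Lemma \ref{lem:strict}, applied to the exact functors $\Tet$ and $\nu$, identifies the morphisms
\[
\Tet(P(g))\simeq P(\nu(q))\simeq\nu(P(q)).
\]
So $\Tet(P(g))$ has a section. By full faithfulness, so does $P(g)$.

The local system $\nu(\Lambda'')$ has rank $r$, because $\nu$ commutes with exterior powers and preserves invertible objects. By Lemma \ref{lem:exact}, $\omega(\Lambda'')$ has rank $r$ too. Thus on every fiber $\Sym^n(\wedge^rg_\kappa)$ is a surjection onto a line. It follows that $\wedge^rg_\kappa\neq0$, which means that $g_\kappa$ is surjective. By Nakayama's lemma, $g$ is surjective on every prism.

Hence $\ker(g)$ is a prismatic $F$-crystal. As $\Tet$ is exact, it sends the natural map $\omega(\Lambda')\to\ker(g)$ to the isomorphism $\nu(\Lambda')\to\ker(\nu(q))$. So that map is an isomorphism, and $\omega$ is exact.
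\end{proof}

\subsection{Testing on one faithful representation}

\begin{thm}\label{thm:faithful}
Let $\Lambda_0$ be a faithful representation of $\G$, and let $\nu$ be an object of $\G\text{-}\Loc$. Then $\nu$ lies in $\G\text{-}\Locgr$ if and only if $\nu(\Lambda_0)$ has prismatically good reduction.
\end{thm}

We derive this from the following statement, in which no group appears.

\begin{prop}\label{prop:quotient}
Let $u\colon\bb{L}\to\bb{M}$ be a surjection in $\Loc$, where $\bb{M}$ has rank $r\geqslant1$. Suppose that $\Sym^n(\wedge^ru)$ has a section for some $n\geqslant1$. If $\bb{L}$ has prismatically good reduction, then so does $\bb{M}$.
\end{prop}

\begin{proof}
Write $\bb{L}=\Tet(\mc{E})$ and $P=\Sym^n\circ\wedge^r$, and let $s$ be a section of $P(u)$. By full faithfulness, the idempotent $s\circ P(u)$ of $P(\bb{L})=\Tet(P(\mc{E}))$ comes from an idempotent of $P(\mc{E})$. Let $\mc{N}$ be the image of the latter. The projection $P(\mc{E})\to\mc{N}$ has realization $P(u)$, so $\mc{N}$ has rank one by Lemma \ref{lem:exact}. Put $m=nr$ and consider the surjection
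\[
\beta\colon\mc{E}^{\otimes m}\to P(\mc{E})\to\mc{N},
\]
which is alternating in its first $r$ arguments. By adjunction it gives a morphism in $\Vect$
\[
f\colon\mc{E}\to(\mc{E}^{\otimes(m-1)})^\vee\otimes\mc{N},\qquad v\mapsto\beta(v\otimes-).
\]
We show that $f$ is strict and that its image has realization $\bb{M}$.

First, $\Tet(\beta)$ factors through $u^{\otimes m}$, so $\Tet(f)$ factors through $u$. Since $\wedge^{r+1}\bb{M}=0$, we get $\Tet(\wedge^{r+1}f)=0$, and hence $\wedge^{r+1}f=0$.

Next, every fiber $f_\kappa$ has rank at least $r$. Indeed, $\beta_\kappa\ne0$, so there are $v_1,\dots,v_r$ in $\mc{E}_\kappa$ and $w$ in $\mc{E}_\kappa^{\otimes(m-r)}$ with $c=\beta_\kappa(v_1\otimes\dots\otimes v_r\otimes w)\neq0$. As $\beta$ is alternating in its first $r$ arguments,
\[
f_\kappa(v_i)\bigl(v_1\otimes\dots\otimes\widehat{v_j}\otimes\dots\otimes v_r\otimes w\bigr)=\pm\delta_{ij}\,c .
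\]
So $f_\kappa(v_1),\dots,f_\kappa(v_r)$ are linearly independent.

Thus, over each local ring of each prism, the matrix of $f$ has an invertible minor of size $r$, and all its minors of size $r+1$ are zero. Row and column operations bring it to the form $\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$. Hence $f$ is strict, and its image $\mc{F}$ is a prismatic $F$-crystal of rank $r$. By Lemma \ref{lem:strict}, $\Tet(\mc{F})$ is the image of $\Tet(f)$, and so is a quotient of $\bb{M}$. Both local systems have rank $r$, so $\bb{M}\simeq\Tet(\mc{F})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faithful}]
The condition is clearly necessary. Assume that it holds, and let $\mc{S}$ be the class of those $\Lambda$ in $\Rep$ for which $\nu(\Lambda)$ has prismatically good reduction. It contains $\Lambda_0$. Since $\nu$ and $\Tet$ are $\otimes$-functors, it also contains $0$ and $\Z_p$ and is stable under direct sums, tensor products and duals.

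Let $q\colon\Lambda\to\Lambda''$ be a surjection in $\Rep$, with $\Lambda$ in $\mc{S}$ and $\Lambda''$ of rank $r\geqslant 1$. As in the proof of Theorem \ref{thm:main}, $\nu(q)$ is a surjection onto a local system of rank $r$, and $\Sym^n(\wedge^r\nu(q))$ has a section for some $n\geqslant1$. By Proposition \ref{prop:quotient}, $\Lambda''$ is in $\mc{S}$. Lemma \ref{lem:generation} now shows that $\mc{S}$ contains every representation.
\end{proof}

\begin{rem}\label{rem:disconnected}
We used only that $\G$ is flat and affine and satisfies the conclusion of Theorem \ref{thm:seshadri}. That conclusion holds whenever $\G$ is geometrically reductive in the sense of \cite{Alper}, meaning that every invariant has a power which lifts to an invariant along any given surjection of $\G$-algebras. Indeed, apply this to $\Sym(\lambda)\colon\Sym(\Lambda)\to\Z_p[t]$ and the invariant $t$, and take a homogeneous component of the lift. By \cite[Theorem 9.7.6]{Alper}, Theorems \ref{thm:main} and \ref{thm:faithful} therefore hold for every smooth affine $\G$ such that $\G^\circ$ is reductive and $\G/\G^\circ$ is finite over $\Z_p$.
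\end{rem}

\appendix

\section{Representations of reductive group schemes}\label{s:appendix}

Here we record the two classical facts about $\Rep$ used above.

\subsection{Geometric reductivity}

The following is Seshadri's integral form of Haboush's theorem \cite{Haboush}.

\begin{thm}[{\cite[Theorem 1]{Seshadri}}]\label{thm:seshadri}
Let $\G$ be a reductive group $\Z_p$-scheme, and let $\lambda\colon\Lambda\to\Z_p$ be a surjection in $\Rep$ onto the trivial representation. Then for some $n\geqslant1$ there is a $\G$-invariant element of $\Sym^n\Lambda$ which $\Sym^n(\lambda)$ maps to $1$.
\end{thm}

Seshadri states this as the existence of an invariant homogeneous polynomial of positive degree on $\Lambda^\vee$ which does not vanish at the nonzero fixed point $\lambda\bmod p$. Its value at $\lambda$ is then a unit, and we rescale. For the formulation with symmetric powers, see \cite[Definition 2, Theorem 12 and Remark 15]{FvdK}.

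\begin{cor}\label{cor:split}
Let $q\colon\Lambda\to\Lambda''$ be a surjection in $\Rep$, where $\Lambda''$ has rank $r$. Then $\Sym^n(\wedge^rq)$ has a section in $\Rep$ for some $n\geqslant1$.
\end{cor}

\begin{proof}
Let $D=\wedge^r\Lambda''$, a representation of rank one. Apply Theorem \ref{thm:seshadri} to the surjection $(\wedge^r\Lambda)\otimes D^\vee\to\Z_p$ induced by $\wedge^rq$. The resulting invariant element of
\[
\Sym^n\bigl((\wedge^r\Lambda)\otimes D^\vee\bigr)=\mathrm{Hom}_{\Z_p}\bigl(\Sym^nD,\ \Sym^n(\wedge^r\Lambda)\bigr)
\]
is the required section.
\end{proof}

\subsection{Generation by a faithful representation}

\begin{lem}[{cf.\ \cite[Proposition 12]{dosSantos}}]\label{lem:generation}
Let $\mc{S}$ be a class of objects of $\Rep$ containing $\Z_p$ and a faithful representation $\Lambda_0$. Suppose that $\mc{S}$ is stable under finite direct sums, tensor products, duals, and torsion-free quotients. Then $\mc{S}$ contains every object of $\Rep$.
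\end{lem}

\begin{proof}
Let $\G$ act on the torsion-free algebra $\mc{O}(\G)$ by right translation. For a representation $\Lambda$, each $\ell$ in $\Lambda^\vee$ gives an equivariant matrix coefficient map $\Lambda\to\mc{O}(\G)$, $v\mapsto(g\mapsto\ell(gv))$. As $\Lambda_0$ is faithful, the matrix coefficients of $\Lambda_0$ and $\Lambda_0^\vee$ generate the algebra $\mc{O}(\G)$. So $\mc{O}(\G)=\bigcup_jB_j$, where $B_j$ is spanned by the products of at most $j$ of them. Each $B_j$ is a torsion-free quotient of a finite direct sum of representations $\Lambda_0^{\otimes a}\otimes(\Lambda_0^\vee)^{\otimes b}$, and so lies in $\mc{S}$.

Now let $\Lambda$ be any representation, of rank $d$. A basis of $\Lambda^\vee$ gives an equivariant map $\Lambda\to B_j^{\oplus d}$ for large $j$. Evaluation at the identity of $\G$ provides a $\Z_p$-linear retraction of this map, so its dual $(B_j^\vee)^{\oplus d}\to\Lambda^\vee$ is surjective. Hence $\Lambda^\vee$, and then $\Lambda$, lies in $\mc{S}$.
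\end{proof}

\end{document}
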